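\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Crossing number of satellite knots]{A two-sided estimate of the crossing number of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lackenby bounded the crossing number of the companion of a satellite knot linearly by that of the satellite. We prove a linear bound for the pattern. Consequently, up to a factor that depends only on the wrapping number, the crossing number of a satellite knot is the sum of the crossing numbers of its companion and its pattern.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{La1,La2} Lackenby found lower bounds for the crossing number $c(K)$ that hold for all composite knots and all satellite knots.

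\begin{theorem}[Lackenby \cite{La1,La2}]
\label{theorem:La}
\leavevmode
\begin{enumerate}
\item[(i)] $c(K_1)+\cdots+c(K_n)\leq 152\,c(K_1\#\cdots\#K_n)$ for all knots $K_1,\ldots,K_n$.
\item[(ii)] If $K$ is a satellite knot with companion $C$, then $c(C)\leq 10^{13}c(K)$.
\end{enumerate}
\end{theorem}

For knots of small braid index, Ito \cite{It} obtained much better constants. His tool is a quantitative form of the Birman--Menasco finiteness theorem: if the braid index $b(C)$ is bounded, then $c(C)$ is comparable to $2g(C)-1+b(C)$. He also combined this with a theorem of Freedman and He \cite{FH} to bring in the winding number.

Part (i) of Theorem \ref{theorem:La} controls every summand, so it determines the crossing number of a composite knot up to a constant factor. Part (ii) and the estimates in \cite{FH,It} control only the companion, which is one of the two pieces of a satellite knot. The purpose of this paper is to control the other piece.

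A \emph{pattern} is a knot $P$ in $S^1\times D^2$ that lies in no $3$-ball. Its \emph{wrapping number} $w\geq1$ is the least number of points in which it meets a meridian disk. For a non-trivial oriented knot $C$, we write $P(C)$ for the image of $P$ in a tubular neighborhood of $C$ with the Seifert framing.

\begin{definition}
The \emph{crossing number} $c(P)$ of a pattern $P$ with wrapping number $w$ is the least number of crossings of a tangle diagram, with $w$ ends at the top and $w$ ends at the bottom, whose closure in $S^1\times D^2$ is $P$.
\end{definition}

One gets a diagram of $P(C)$ by taking $w$ parallel copies of a minimal diagram of $C$, inserting at most $c(C)$ full twists to correct the framing, and inserting a tangle diagram of $P$. We call this a \emph{satellite diagram}. It shows that
\begin{equation}
\label{eqn:upper}
c(P(C))\leq 2w^2c(C)+c(P).
\end{equation}

Ketchell \cite{Ke} suggested that $c(P(C))$ should behave like $w^2c(C)+c(P)$. When the companion torus is a JSJ torus, he proved
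\[ w^2c(C)+c(P)\leq \tfrac17\,\bigl(2c(P(C))+2\bigr)^{10}. \]
His $c(P)$ is defined by annular diagrams with arbitrary framing, so it is at most ours. As far as we know, no linear bound for $c(P)$ has been available, even for $w=2$. We prove one for all patterns and all companions.

\begin{theorem}[Two-sided estimate]
\label{theorem:main}
There is a universal constant $A$ such that
\[ c(P)\leq Aw^4\,c(P(C)) \]
for every pattern $P$ with wrapping number $w$ and every non-trivial knot $C$. Hence, after enlarging $A$,
\[ \frac{1}{A}\Bigl(c(C)+\frac{c(P)}{w^4}\Bigr)\leq c(P(C))\leq 2w^2c(C)+c(P). \]
\end{theorem}

The second assertion follows from the first, Theorem \ref{theorem:La} (ii) and \eqref{eqn:upper}. Thus $c(P(C))$ is comparable to $c(C)+c(P)$ whenever $w$ is bounded. If $b(C)$ is bounded too, Ito's theorem shows that it is comparable to $g(C)+c(P)$.

A minimal diagram of a satellite knot need not display the companion torus. Theorem \ref{theorem:main} bounds the cost of displaying it.

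\begin{corollary}
A satellite knot $K=P(C)$ has a satellite diagram with at most $3Aw^4c(K)$ crossings.
\end{corollary}
\begin{proof}
Use $c(C)\leq Ac(K)$ and $c(P)\leq Aw^4c(K)$ in the construction above.
\end{proof}

We can also compare satellites that have the same pattern and different companions. Let $P(U)$ be the knot obtained by placing $P$ in the standard unknotted solid torus.

\begin{corollary}
For all non-trivial knots $C$ and $C'$,
\[ c(P(U))\leq Aw^4c(P(C)),\qquad c(P(C'))\leq Aw^4c(P(C))+2w^2c(C'). \]
\end{corollary}
\begin{proof}
Combine Theorem \ref{theorem:main} with $c(P(U))\leq c(P)$ and \eqref{eqn:upper}.
\end{proof}

Theorem \ref{theorem:La} (i) is uniform in the number of summands. The same holds for iterated satellites.

\begin{corollary}
Let $K=P_1(P_2(\cdots P_r(C)\cdots))$, where $P_i$ has wrapping number $w_i$. Put $w=w_1\cdots w_r$ and $S=c(C)+c(P_1)+\cdots+c(P_r)$. There is a universal constant $A'$, independent of $r$, such that
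\[ \frac{S}{A'w^4}\leq c(K)\leq w^3S. \]
\end{corollary}
\begin{proof}
The knot $C$ and the knots $P_i(\cdots P_r(C)\cdots)$ have crossing number at most $10^{13}c(K)$. By Theorem \ref{theorem:main}, the patterns with $w_i\geq2$ contribute at most $10^{13}Aw^4c(K)$ to $S$, since the sum of these $w_i^4$ is at most $w^4$. A pattern with $w_i=1$ is the connected sum with a knot of crossing number $c(P_i)$. Such patterns form at most $1+\log_2w$ runs of consecutive indices, and each run contributes at most $152\cdot10^{13}c(K)$.

The upper bound follows from \eqref{eqn:upper}. The factor $2w_i^2$ there is at most $w_i^3$ if $w_i\geq2$, and can be replaced by $1$ if $w_i=1$.
\end{proof}

Finally, for knots we lower the exponent in Ketchell's estimate and remove its JSJ hypothesis.

\begin{corollary}
If $K=P(C)$, then $w^2c(C)+c(P)\leq 2A\,c(K)^5$.
\end{corollary}
\begin{proof}
By \cite{Sc2}, $w$ is at most the bridge number of $K$. Hence $w\leq c(K)$.
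\end{proof}

We do not settle the conjecture $c(P(C))\geq c(C)$ \cite[Problem 1.67]{Ki}, and we do not obtain the conjectured factor $w^2$ in front of $c(C)$ in the lower bound. We have not computed $A$. Nor do we know whether the factor $w^4$ in Theorem \ref{theorem:main} can be removed.

The proof uses normal surfaces and Lackenby's parallelity bundles \cite{La1,La2,La3}. In those papers it is enough to find one short curve or arc. To draw the pattern we must also collect the $w$ strands, by short arcs in a meridian disk that may be exponentially large. The new step is to find such a disk in which every region separating the strands reaches within $3w$ sheets of the end of a parallel family. It combines a disk exchange in the style of Jaco and Tollefson \cite{JT} with the stabilization of nested subsurfaces, a device familiar from \cite{CL,BCSZ}.

\section{Proof of Theorem \ref{theorem:main}}

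\subsection{Quick review of normal surfaces}
\label{section:normal}

For background we refer to \cite{Ma}. Let $M\subset S^3$ be a compact triangulated $3$-manifold, and let $F$ be a properly embedded surface transverse to the triangulation. The surface $F$ is \emph{normal} if it meets each tetrahedron in triangles and quadrilaterals. These then have at most five types in each tetrahedron. A \emph{fold} is an arc of intersection of $F$ with a face whose two ends lie on one edge. We use two standard facts.
\begin{itemize}
\item[(N1)] A normal surface is determined, up to normal isotopy, by its numbers of intersections with the edges.
\item[(N2)] The normalization procedure never increases the number of points on any edge. If there is a fold on an interior edge, it decreases one of these numbers. If $\partial F$ crosses each edge in only one direction, it does not move $\partial F$ (see \cite[Proposition 2.1]{La3}).
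\end{itemize}

Let $F$ be normal and two-sided. It is divided into vertices, normal arcs and normal disks. We thicken these cells to $0$-, $1$- and $2$-handles of $F$. Two cells are \emph{parallel} if they have the same normal type. For vertices this means that they lie on the same edge.

Let $F_+$ and $F_-$ be copies of $F$ pushed slightly to its two sides. A handle of $F_\pm$ is \emph{covered} if the corresponding cell of $F$ is followed, on that side, by a parallel cell. The cells in the boundary of a covered cell are covered, so the covered handles form a subsurface $\Sigma\subset F_+\sqcup F_-$. Every component of $\Sigma$ contains a vertex.

The regions between consecutive parallel cells form an $I$-bundle with horizontal boundary $\Sigma$. This is Lackenby's \emph{parallelity bundle}. Let $\phi:\Sigma\to\Sigma$ be the involution that exchanges the two ends of each fiber.

The frontier of $\Sigma$ in $F_+\sqcup F_-$ consists of circles and properly embedded arcs. Let $\alpha$ be a frontier curve of a component $R$. The fibers over $\alpha$ form an annulus or a rectangle $\rho_\alpha$; there is no M\"obius band, since $M$ is orientable. It misses the edges of the triangulation and joins $\alpha$ to a different frontier curve $\phi(\alpha)$.
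\begin{itemize}
\item[(N3)] If $\alpha$ is a circle, then a surface that contains $\rho_\alpha$ and the adjacent parts of both $R$ and $\phi(R)$ has a fold.
\end{itemize}
Indeed, a normal disk is covered if all of its arcs are. So $\alpha$ crosses some uncovered arc near a covered vertex $v$. In the face containing this arc, the surface runs from $v$ through $\rho_\alpha$ to $\phi(v)$, which lies on the same edge as $v$.

\subsection{Triangulations and crossing number}

From now on $K=P(C)$ and $N=c(K)$. Let $V$ be the neighborhood of $C$ that contains $K$, and put $T=\partial V$. The torus $T$ is incompressible in $S^3\setminus K$. All constants implied by $O(\cdot)$ are universal.

Draw a minimal diagram of $K$ on $S^2$. Triangulate each region by a zigzag of diagonals and subdivide barycentrically twice. This gives a triangulation of $S^2$ with $O(N)$ triangles and bounded valence.

Regard $S^3$ as the suspension of $S^2$, and call the suspension of a triangle a \emph{column}. A column consists of two tetrahedra. The projection to $S^2$ sends a straight segment in either of them to a straight segment. A polyhedron has \emph{multiplicity} $O(m)$ if it meets every column in a union of $O(m)$ linear simplices. We realize $K$ as a polygon of multiplicity $O(1)$ that misses the poles.

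We need two simple observations.
\begin{itemize}
\item[(P1)] Let $\Gamma_1,\Gamma_2$ be polygonal graphs that miss the poles and have multiplicities $O(m_1),O(m_2)$. After a small perturbation, their projections cross $O(m_1m_2N)$ times. The same holds for the self-crossings of $\Gamma_1=\Gamma_2$.
\item[(P2)] Given a bounded number of polyhedra of multiplicity $O(1)$, there is a linear subdivision of $S^3$ that contains them as subcomplexes and has $O(1)$ tetrahedra in each column.
\end{itemize}
For (P1), note that two segments in general position cross at most once, and only if they lie in the same column.

For (P2), cut each tetrahedron by $O(1)$ planes so that the polyhedra become unions of cells. Since the valence is bounded, each face and each edge is cut $O(1)$ times. Triangulate the edges and faces compatibly, and cone off each convex cell.

We always take normal triangles to be flat, and normal quadrilaterals to be unions of two flat triangles.

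\subsection{The companion torus}

We call $(V,K)$ \emph{reduced} if every properly embedded annulus in $V\setminus K$ whose boundary circles are essential in $T$ is parallel into $T$ in $V\setminus K$. We assume this until the last step of the proof.

The following proposition is a form of Lackenby's argument in \cite{La2}.

\begin{proposition}
\label{prop:torus}
After an isotopy of $V$ that fixes $K$, there are a once-punctured torus $T_0\subset T$ and a collar $W=T_0\times[0,1]$ with $W\cap V=T_0$, both of multiplicity $O(1)$.
\end{proposition}
\begin{proof}
Take a subdivision as in (P2) that contains $K$. Isotope $T$ in $S^3\setminus K$ so that it meets the edges in as few points as possible. By (N2), such a torus has no folds and may be assumed normal. Identify $T$ with its copy on the side of $V$, and let $\Sigma\subset T$ consist of the handles covered on that side.

Suppose that a frontier circle $\alpha$ of a component $R$ of $\Sigma$ is essential in $T$. Then so is $\phi(\alpha)$, since $T$ is incompressible. As $(V,K)$ is reduced, $\rho_\alpha$ is parallel in $V\setminus K$ to an annulus $E\subset T$. Replace $E$ by $\rho_\alpha$. This is an isotopy, and by minimality $E$ contains no vertex. Hence $E$ contains neither $R$ nor $\phi(R)$. By (N3) the new torus has a fold, which contradicts minimality.

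So every frontier circle bounds a disk in $T$. Exactly one of the pieces into which these circles cut $T$ has genus one. Suppose that this piece is a component $R$ of $\Sigma$. Then $\phi(R)=R$, so the $I$-bundle with horizontal boundary $R$ is twisted and its zero section is non-orientable. Join each boundary circle of the zero section, along half of its annulus $\rho_\alpha$, to one of the disks of $T\setminus R$. This gives a closed non-orientable surface embedded in $S^3$, which is impossible.

Thus the piece of genus one consists of uncovered handles. It contains a graph $\Theta$ that is dual to the normal arcs, has at most one vertex in each normal disk, and has a disk as its complement in $T$. An uncovered normal disk is the first or the last of its type, so each tetrahedron contains at most ten of them. Hence $\Theta$ has multiplicity $O(1)$. Let $T_0$ be a thin neighborhood of $\Theta$ in $T$, and let $W$ be a thin collar of $T_0$ outside $V$.
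\end{proof}

\subsection{The meridian disk}

By (P2), take a subdivision with $O(1)$ tetrahedra in each column that contains $K$, $T_0$ and $W$. Put $M=\overline{S^3\setminus W}$, so that $V\subset M$. The disk $\Delta=\overline{T\setminus T_0}$ is properly embedded in $M$. We have no control over $\Delta$, and it is not a subcomplex.

Call a disk \emph{admissible} if it is properly embedded in $M$, is transverse to the triangulation, and has its boundary in the interior of $T_0$ and essential in $T$. Surgery along innermost circles in $\Delta$ turns an admissible disk into a disk in $V$ with the same boundary and no more points on $K$. So the boundary of an admissible disk is a meridian of $V$, and the disk meets $K$ at least $w$ times.

Let $e_1,\ldots,e_m$ be the edges of $M$. Choose an admissible disk $D$ whose \emph{complexity}
\[ \bigl(|D\cap K|,\ |\partial D\cap(e_1\cup\cdots\cup e_m)|,\ |D\cap e_1|,\ \ldots,\ |D\cap e_m|\bigr) \]
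is lexicographically least. Every meridian in $T_0$ bounds a disk in $V$ that meets $K$ in $w$ points. Therefore $D$ meets $K$ in exactly $w$ points, which we call \emph{punctures}, and $\partial D$ is a shortest meridian in $T_0$.

It follows that
\begin{equation}
\label{eqn:coherent}
\text{$\partial D$ crosses each edge in only one direction.}
\end{equation}
Otherwise two adjacent points on an edge have opposite signs. Surgery of $\partial D$ along the segment between them gives two curves, one of which is a shorter meridian.

By (N2), no disk of least complexity has a fold, and we may assume that $D$ is normal.

We may also assume that $D\subset V$. To see this, take a circle of $D\cap\Delta$ that is innermost in $\Delta$. By minimality, the disk that it bounds in $D$ has no punctures. The two disks form a sphere. This sphere does not separate $K$ from $W$, since a meridian in $T_0$ is not null-homotopic in $S^3\setminus K$. So it bounds a ball that misses $K\cup W$, and we can remove the circle by an isotopy of $D$. After removing all circles, we apply the inverse isotopy to $V$ and keep $D$ where it was.

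Let $\Sigma\subset D_+\sqcup D_-$ and $\phi$ be as in Section \ref{section:normal}. By \eqref{eqn:coherent}, $\phi$ carries a component of $\Sigma$ that meets $\partial D_\pm$ into $D_\mp$. Also, neither $\partial D_+$ nor $\partial D_-$ lies entirely in $\Sigma$, as one sees from the last and the first point on an edge.

\begin{proposition}
\label{prop:disks}
Every component of $\Sigma$ is a disk with exactly one frontier curve.
\end{proposition}
\begin{proof}
Let $R$ be a component. Suppose that a frontier curve $\alpha$ of $R$ cuts off a disk $H$ of $D_\pm$ that does not contain $R$. Let $G$ be the other side of $\alpha$.

We will show that $G=R$. Then $\alpha$ cannot be a circle, since $R$ does not contain $\partial D_\pm$. So $\alpha$ is an arc, and it is the only frontier curve of $R$. If there is no such $\alpha$, then $R$ is a disk bounded by one frontier circle. In either case the proposition follows.

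Put $\alpha'=\phi(\alpha)$ and $\rho=\rho_\alpha$. Let $H'$ be the disk cut off by $\alpha'$. If $\alpha'$ is an arc, choose the one that does not contain $\phi(R)$. Let $G'$ be the other side of $\alpha'$.

Suppose first that $H$ and $H'$ are nested in the same copy of $D$. Then $\alpha$ and $\alpha'$ are circles. Replace the larger disk by the union of $\rho$ and the smaller one. This gives an admissible disk, so by minimality the annulus between $\alpha$ and $\alpha'$ has no vertex. Hence this annulus contains neither $R$ nor $\phi(R)$. The new disk then has least complexity and, by (N3), a fold. This is a contradiction.

So $H$ and $H'$ are disjoint. Put
\[ D'=G\cup\rho\cup H',\qquad D''=G'\cup\rho\cup H. \]
After we push $H'$ and $H$ slightly further from $D$, each of these is an embedded disk that misses $D$.

Both disks are admissible. This is clear if $\alpha$ is a circle. If $\alpha$ is an arc, then $\alpha$ and $\alpha'$ lie in different copies of $D$, and $[\partial D']+[\partial D'']=2[\partial D]$ in $H_1(T)$. Each of $\partial D'$ and $\partial D''$ is a simple closed curve that bounds a disk in $M$, so its class is $0$ or $\pm[\partial D]$. Hence both classes equal $[\partial D]$.

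The complexities of $D'$ and $D''$ add up to twice that of $D$, and neither is smaller than that of $D$. So both are equal to it. In particular $D'$ has no fold, and (N3) shows that $\phi(R)\not\subset H'$. Thus $D'$ reaches $\rho$ from one side and leaves it on the other. It is therefore normal, and its normal disks are those of $G$ and $H'$.

Now $D\cup D'$ is a normal surface that meets each edge twice as often as $D$ does. By (N1) it consists of two parallel copies of $D$. So there is one side of $D'$ on which every normal disk of $D'$ is followed by a parallel disk of $D$.

Co-orient $D'$ so that along $G$ it points away from the sheet of $D$ from which $G$ was copied. Along $H'$ it then points towards the sheet from which $H'$ was copied. If the side just found were the negative one, every normal disk of $H'$ would be covered. This is false next to the frontier curve $\alpha'$. So it is the positive side. Then every normal disk of $G$ is covered, and $G=R$.
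\end{proof}

For $j\geq1$, let $\Sigma_j\subset D$ be the union of the handles whose cells are followed, on the positive side of $D$, by at least $j$ parallel cells. Under the identification of $D$ with $D_+$ we have
\[ \Sigma\cap D_+=\Sigma_1\supset\Sigma_2\supset\cdots. \]
A \emph{chord} is a properly embedded arc in $D$ that misses the punctures. It is \emph{essential} if there are punctures on both of its sides. Isotopies of chords avoid the punctures, and may slide the ends along $\partial D$.

The subsurfaces $\Sigma_j$ have the following properties.
\begin{itemize}
\item[(a)] If $j\geq w$, then $\Sigma_j$ contains no puncture.
\item[(b)] A circle in $\Sigma_j$ bounds a disk in $\Sigma_j$.
\item[(c)] The map $\phi$ carries a chord in $\Sigma_{j+1}$ to a chord in $\Sigma_j$, and preserves the number of punctures on each side.
\item[(d)] If a chord in $\Sigma_j$ is inessential, then its side without punctures lies in $\Sigma_j$.
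\end{itemize}

Property (a) holds because an edge of $K$ meets $D$ at most $w$ times.

For (b), Proposition \ref{prop:disks} shows that the disk bounded by the circle is covered. Its image is the disk bounded by the next parallel circle, and we repeat the argument $j$ times.

For (c) and (d), a chord in $\Sigma_1$ lies in a component that meets $\partial D$. On this component $\phi$ preserves the co-orientation, by \eqref{eqn:coherent}. By Proposition \ref{prop:disks}, one side of the chord lies in the component, and $\phi$ maps it onto the corresponding side of the image chord. This gives (c).

That side cannot contain all the punctures. If it did, every puncture would be followed along its edge, in the direction of its co-orientation, by another puncture with the same co-orientation. So for an inessential chord it is the side without punctures. Repeating this gives (d).

\begin{proposition}
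\label{prop:connected}
The complement of $\Sigma_{3w}$ in $D$ is connected.
\end{proposition}
\begin{proof}
By (b) and (d), it is enough to show that $\Sigma_{3w}$ contains no essential chord. Suppose that it contains one.

For $w\leq j\leq3w$, let $s_j$ be the least number of punctures on one side of an essential chord in $\Sigma_j$. Let $\alpha\subset\Sigma_j$ be an essential chord with $s_j$ punctures on a side $H$. By (a) and (b), a puncture in $H$ is separated from $\alpha$ by a frontier arc of $\Sigma_j$ lying in $H$. By the minimality of $s_j$, there are no punctures between the two arcs. Hence
\begin{equation}
\label{eqn:frontier}
\text{$\alpha$ is isotopic to a frontier arc of $\Sigma_j$.}
\end{equation}

The subsurfaces $\Sigma_w,\ldots,\Sigma_{3w}$ are nested, so all of their frontier arcs can be made disjoint. The essential ones therefore fall into at most $2w-3$ isotopy classes. Let $\mathcal C_j$ be the set of those classes that have a representative in $\Sigma_j$. These sets decrease with $j$. So $\mathcal C_j=\mathcal C_{j+1}$ for some $j$ with $w\leq j<3w$. Fix this $j$ and put $s=s_j$.

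Let $H_1,\ldots,H_p$ represent the isotopy classes of disks that contain $s$ punctures and are cut off by chords in $\Sigma_j$. By \eqref{eqn:frontier} and the choice of $j$, we may assume that $H_i$ is cut off by a chord $\alpha_i\subset\Sigma_{j+1}$. In particular $s_{j+1}=s$. By \eqref{eqn:frontier} again, we may take the $\alpha_i$ to be disjoint and parallel to frontier arcs of $\Sigma_{j+1}$. Since $s\leq w/2$, we may then take the $H_i$ to be disjoint. (If $s=w/2$ and two of them are the two sides of one chord, use two parallel copies of that chord.)

The fibers over the chords $\alpha_i$ form disjoint rectangles that miss $K$. By the innermost circle argument used above for $D$, we may isotope the rectangles into $V$, fixing their boundaries.

Let $B$ be the ball obtained by cutting $V$ along $D$. The rectangle over $\alpha_i$ cuts off a ball $Q_i\subset B$ with $Q_i\cap D_+=H_i$, and these balls are disjoint. The disk $Q_i\cap D_-$ is cut off by $\phi(\alpha_i)$. By (c), this chord lies in $\Sigma_j$ and the disk contains $s$ punctures. So $Q_i\cap D_-$ is isotopic to some $H_{i'}$, and $i\mapsto i'$ is a permutation.

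After an isotopy near $D_-$, the balls $Q_i$ glue up to a union of solid tori in $V$ whose frontier misses $K$. Each of them contains punctures and $K$ is connected. So there is only one solid torus, it contains $K$, and $p=w/s\geq2$.

Its frontier is an annulus that winds $p$ times around $V$. One side of this annulus contains $K$. The other side is a solid torus with meridian disk $D\setminus\bigcup_iH_i$, and the annulus winds $p$ times around it. Hence the annulus is not parallel into $T$ in $V\setminus K$. This contradicts the assumption that $(V,K)$ is reduced.
\end{proof}

\subsection{Completion of proof}

We first draw the pattern in the reduced case, and then deduce the general case.

\begin{proposition}
\label{prop:reduced}
If $(V,K)$ is reduced, then $c(P)=O(w^4N)$.
\end{proposition}
\begin{proof}
Call a normal disk of $D$ \emph{shallow} if its $2$-handle is not in $\Sigma_{3w}$. A tetrahedron contains at most $30w$ shallow disks. By (a), every normal disk incident to a puncture is shallow. By Proposition \ref{prop:connected}, any two shallow disks are joined by a sequence of shallow disks in which consecutive ones share an arc. Fix a spanning tree for this adjacency relation, and a very small disk $\delta$ inside one shallow disk.

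\emph{Step 1: Collecting the strands.}
Following the tree, join the punctures to $w$ collinear points of $\delta$ by disjoint arcs $\pi_1,\ldots,\pi_w\subset D$. We can arrange that each arc passes through each shallow disk at most once, with $O(1)$ segments there.

Take a thin product neighborhood $D\times[-2,2]$ in $V$, and push $K$ across the strips $\pi_i\times[-2,2]$. Each strand now runs along $\pi_i$ at height $-2$, passes through $\delta\times[-2,2]$, and returns along $\pi_i$ at height $2$. After this isotopy $K$ has multiplicity $O(w^2)$.

Put
\[ B=\overline{V\setminus(D\times[-1,1])},\qquad V'=B\cup(\delta\times[-1,1]). \]
The solid torus $V'$ contains $K$, and is isotopic to $V$ in the complement of $K$.

\emph{Step 2: A short arc on $\partial B$.}
We find an arc $\sigma_0\subset T_0$ of multiplicity $O(1)$ that runs from the positive side of $\partial D$ to the negative side. Its interior will miss $\partial D$, and its ends will lie on shallow disks.

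If some edge meets $\partial D$ at least twice, let $\sigma_0$ be the segment between the last two intersection points in the direction of the co-orientation. Neither point lies in $\Sigma_2$, so the disks incident to them are shallow.

Otherwise all normal disks that meet $\partial D$ are shallow, and $\partial D$ cuts each triangle of $T_0$ into at most two pieces. As $T_0\setminus\partial D$ is connected, we can choose $\sigma_0$ to pass through each piece at most once.

Extend $\sigma_0$ through shallow disks in $D\times\{1\}$ and in $D\times\{-1\}$. This gives a simple arc $\sigma\subset\partial B$ of multiplicity $O(w)$ from $\delta\times\{1\}$ to $\delta\times\{-1\}$.

\emph{Step 3: Untying the companion.}
Push the interior of $\sigma$ slightly out of $B$. The result is a trivial arc $\sigma^*$ in the ball $\overline{S^3\setminus B}$. Remove the handle $\delta\times[-1,1]$ from $V'$, and attach instead a very thin $1$-handle along $\sigma^*$. We get an unknotted solid torus $V^*$, and a homeomorphism $h:V'\to V^*$ that is the identity on $B$.

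We choose $h$ so that the $w$ strands of $h(K)$ in the new handle lie on a band along $\sigma^*$ that is flat in the projection, apart from $O(1)$ half twists. By (P1), the part $K\cap B$ has $O(w^4N)$ self-crossings. The arc $\sigma^*$ crosses it $O(w^3N)$ times, and crosses itself $O(w^2N)$ times. So $h(K)$ has a diagram with $O(w^4N)$ crossings.

Remove from the projection sphere a small disk that meets only the $w$ parallel strands of the band. A small circle around the band is a core of $\overline{S^3\setminus V^*}$. Hence what remains is a tangle diagram, with $w$ ends at the top and at the bottom, whose closure is $P$ with some number $f$ of full twists added.

\emph{Step 4: The framing.}
Push $\sigma$ slightly into $B$ and close it up through $\delta\times[-1,1]$. This gives a curve $\ell$ with winding number one in $V'$. Let $\ell'$ be its parallel copy in the projection. Then
\[ |f|=\bigl|\mathrm{lk}(h(\ell),h(\ell'))-\mathrm{lk}(\ell,\ell')\bigr|. \]
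Both $\ell$ and $h(\ell)$ have multiplicity $O(w)$, so both linking numbers are $O(w^2N)$ by (P1). Undoing the twists costs $w(w-1)|f|=O(w^4N)$ crossings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Suppose that $(V,K)$ is not reduced, and let $E$ be an annulus that shows this. There are two cases.

If $\partial E$ does not consist of meridians, then $E$ is incompressible in $V$. So it is parallel into $T$ across a solid torus $V_1$, which must contain $K$. The slope of $\partial E$ is not longitudinal, since otherwise $E$ would also be parallel into $T$ on its other side. Hence the core of $V_1$ is a $(p,q)$-cable of $C$ with $p\geq2$.

If $\partial E$ consists of meridians, then $E$ is obtained by tubing two meridian disks of $V$ together along an arc. One side of $E$ lies in a ball in $V$. The other side is a solid torus $V_1$, which must contain $K$. The core of $V_1$ is $C\#J$, where $J$ is the knot type of the arc. The knot $J$ is non-trivial, since $E$ is not parallel into $T$ in $V\setminus K$.

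Repeating this, we get solid tori $V=V_0\supset V_1\supset\cdots$ that contain $K$, with cores $C_i$. By Theorem \ref{theorem:La} (ii),
\[ 2g(C_i)\leq c(C_i)\leq10^{13}N. \]
The genus $g(C_i)$ strictly increases with $i$. So the process stops at a reduced pair $(V_r,K)$. By discarding some of the $V_i$, we may assume that no two consecutive steps are connected sums.

Let $P_i$ be the pattern $(V_i,K)$ and let $w_i$ be its wrapping number. Let $Q_i$ be the pattern $(V_{i-1},C_i)$. All of these carry the Seifert framing.

We claim that $c(Q_i)=O(N)$. If $C_i=C_{i-1}\#J$, then $c(Q_i)=c(J)\leq152\,c(C_i)$. If $C_i$ is a $(p,q)$-cable of $C_{i-1}$, then the genus formula for cables \cite{Sc1} gives
\[ c(Q_i)\leq(p-1)|q|\leq 2p\,g(C_{i-1})+(p-1)(|q|-1)=2g(C_i). \]

Wrapping numbers are multiplicative \cite{Sc1}. So the construction that proves \eqref{eqn:upper}, applied to a tangle diagram of $Q_i$, gives
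\[ c(P_{i-1})\leq c(P_i)+2w_i^2\,c(Q_i). \]
The wrapping number is at least halved at each cabling step, so $\sum_iw_i^2\leq\frac83w^2$. Applying Proposition \ref{prop:reduced} to $(V_r,K)$, we conclude that
\[ c(P)\leq c(P_r)+\sum_{i=1}^r2w_i^2\,c(Q_i)=O(w^4N). \qedhere \]
\end{proof}

\end{document}
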